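\documentclass[10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\Omega_\mathrm{m}}
\newcommand{\Oc}{\Omega_\mathrm{c}}
\newcommand{\Gm}{\Gamma_\mathrm{m}}
\newcommand{\nm}{\bar n_\mathrm{m}}
\newcommand{\kex}{\kappa_\mathrm{ex}}
\newcommand{\com}{\mathsf{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimal quantum interface between a mechanical oscillator\\and a lossy optical cavity mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical control of a mechanical quantum state is commonly tied to the condition that the coupling rate $\Oc$ exceed both the optical decay rate $\kappa$ and the mechanical decoherence rate $\gamma$. We replace this condition by the optimum over all deterministic protocols, including those that use non-Gaussian light, intracavity nonlinearities and feedback. Let $\kappa_0$ be the intrinsic optical loss rate. For a weakly damped oscillator of high frequency, the lowest attainable occupancy obeys $\bar n(\bar n+1)=\kappa_0\gamma/\Oc^2$, and the best fidelity for transferring an unknown coherent state in either direction is $1/(1+\sqrt{\kappa_0\gamma}/\Oc)$. A protocol based on squeezed light and homodyne detection approaches these limits. It removes the cooling floor associated with normal mode splitting and adds at most half the noise of adiabatic sideband transfer.
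\end{abstract}

\maketitle

Radiation pressure can cool a mechanical oscillator and exchange its quantum state with light \cite{RMP}. Both tasks compete with optical loss and thermal decoherence. Verhagen \emph{et al.} \cite{Verhagen} formulated this competition as the condition $\Oc\gtrsim(\kappa,\gamma)$ of quantum-coherent coupling, and reached $\Oc/\gamma=1.0$ in a toroidal microcavity. They also cooled the oscillator to 1.7 quanta, a value they attributed to the onset of normal mode splitting. It has since become standard to assess an interface by the quantum cooperativity $\Oc^2/\kappa\gamma$ \cite{RMP}. Loss and heating still dominate in practice: a recent photon-to-phonon converter has an efficiency of 0.76 and adds 9.0 thermal quanta \cite{Korsch}.

The known limits belong to particular protocols. Resolved-sideband cooling leaves $\bar n\approx\gamma\kappa/\Oc^2+\gamma/\kappa$, where the second term reflects the return of phonons from the cavity \cite{Dobrindt}. Interrupting this exchange at strong coupling gives $\bar n\approx\pi\gamma/2\Oc$, which Liu \emph{et al.} identify as the optimal limit of backaction cooling \cite{Liu}. Squeezed light suppresses Stokes heating \cite{Asjad,Clark} and improves feedback cooling \cite{Schaefermeier}. Further gains come from recording the output field \cite{Miao2010} and from coherent feedback \cite{Harwood}. States can also be transferred by teleportation \cite{Hofer} or by feedback outside the resolved sideband regime \cite{Navarathna}. Wang \emph{et al.} \cite{Wang} gave structural and numerical evidence for a protocol-independent cooling limit when the size of the control interaction is bounded. To our knowledge, no limit for a lossy optomechanical cavity has been both proved for all protocols and shown to be attainable.

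Here we derive such a limit, for cooling and for state transfer, and construct a protocol that approaches it. The work is theoretical, and we claim no experimental record. We use the linearized interaction
\begin{equation}
H=\hbar\left[g(t)a^\dagger+g^*(t)a\right](b+b^\dagger),\quad |g(t)|\le g=\Oc/2,
\label{H}
\end{equation}
without the rotating wave approximation. The oscillator $b$ has frequency $\Om$, damping rate $\Gm$ and bath occupancy $\nm>0$, so that $\gamma=\Gm(\nm+1)$. The cavity mode $a$ decays at the rate $\kappa=\kappa_0+\kex$. Light lost at the rate $\kappa_0>0$ is inaccessible. A \emph{protocol} may apply any operations to the cavity, to the waveguide and to any ancillas. It may adapt $g(t)$ to measurement results and apply classical forces to the oscillator. It starts with the oscillator in thermal equilibrium, ends at a time fixed in advance, and discards no runs.

The task is to map an optical coherent state $|\alpha\rangle$ onto the mechanical state $|\sqrt\tau\alpha\rangle$. The unknown amplitude has a circular Gaussian distribution with mean photon number $n_\alpha$, and $n_\alpha=\infty$ denotes the worst case over all $\alpha$. Let $F$ be the average fidelity, and let $E$ be the average number of noise quanta $\langle(b-\sqrt\tau\alpha)^\dagger(b-\sqrt\tau\alpha)\rangle$. Cooling is the case $\tau=0$, where $E$ is the occupancy and $F$ is the ground-state probability.

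For $0<s<1$, define $V_s>0$ by
\begin{equation}
\mu_sV_s^2+\Gm V_s=\Gm(\nm+s),\quad \mu_s=\frac{\Oc^2}{4\kappa_0s(1-s)}.
\label{V}
\end{equation}
With $\sigma(x)=n_\alpha x/(n_\alpha+x)$, set
\begin{equation}
E_*=\max_{0<s<1}\Phi(s),\quad \Phi(s)=V_s+\tau\sigma(s)-s.
\label{Estar}
\end{equation}
At a maximizing $s$, let $\lambda=\mu_sV_s$, $K=\Gm+2\lambda$ and $\chi=sK/[2(1-s)\Om]$. Our main result has two parts, both proved in the appendix. First, \emph{every protocol obeys}
\begin{equation}
E\ge E_*,\qquad F\le\frac{1}{(1+E_*)\sqrt{1-\chi^2}},
\label{lower}
\end{equation}
where the second inequality requires $\chi<1$. Second, \emph{for any $\kex>0$ and any detuning, there are Gaussian protocols with $F\ge1/(1+E)$ and}
\begin{equation}
\inf E\le E_*\left[1+\left(1+\frac1{2\nm}\right)\frac{\lambda^2}{\Om^2}\right].
\label{upper}
\end{equation}
The bounds agree up to terms of order $\Om^{-2}$. For an oscillator whose frequency is large compared with the control bandwidth $K$, the optimum is therefore $E=E_*$ and $F=1/(1+E_*)$. Non-Gaussian resources then bring no advantage.

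For cooling, the maximization can be done exactly. The lowest occupancy $\bar n_*=E_*$ satisfies
\begin{equation}
\frac{\Oc^2}{\kappa_0}\,\bar n_*(\bar n_*+1)=\Gm(\nm-\bar n_*),
\label{cool}
\end{equation}
and $K=\Gm+(2\bar n_*+1)\Oc^2/\kappa_0$. In particular, $\bar n_*<\kappa_0\gamma/\Oc^2$, with no term that saturates at strong coupling. The ratio of $\bar n_*$ to the limit of Ref.~\cite{Liu} is less than $2\kappa_0/\pi\Oc$. It can thus be made arbitrarily small within the regime $K\ll\Om$. At small cooperativity, the factor $\bar n_*+1$ improves the scaling of sideband cooling to the square-root law familiar from feedback cooling.

For state transfer, take $n_\alpha=\infty$ and let $\Gm\to0$ at fixed $\gamma$. Then $E_*$ is the positive root of
\begin{equation}
E_*\,(E_*+1-\tau)=\frac{\kappa_0\gamma}{\Oc^2}.
\label{transfer}
\end{equation}
This extends the amplifier limit $E\ge\tau-1$ of Caves \cite{Caves} to a lossy interface. For transfer from the oscillator to light, the right-hand side is multiplied by $\tau^2$. At unit gain, both directions give $E_*=\sqrt{\kappa_0\gamma}/\Oc$. In the high-frequency limit, the classical benchmark $F=1/2$ \cite{Hammerer} can hence be exceeded \emph{if and only if}
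\begin{equation}
\Oc>\sqrt{\kappa_0\gamma}.
\label{threshold}
\end{equation}
The condition of Ref.~\cite{Verhagen} implies Eq.~(\ref{threshold}) but is not necessary, since either $\kappa$ or $\gamma$ may exceed $\Oc$ by any factor. For comparison, adiabatic sideband transfer has efficiency $\kex/\kappa$. When a preamplifier restores unit gain, it adds $\kappa_0/\kappa+\gamma\kappa/\Oc^2\ge2\sqrt{\kappa_0\gamma}/\Oc$ quanta. It therefore needs at least four times the intracavity photon number to match the optimum.

The lower bound has a simple origin. A small excursion of the oscillator acts on the cavity exactly as a weak coherent field entering through the loss channel would. No protocol can learn more about the excursion than that field reveals. Arguments of this kind are established in noisy metrology \cite{Demkowicz,Miao2019}, and related limits apply to the tracking of classical signals \cite{Tsang,Tracking}. In the present problem the two quadratures to be controlled do not commute. The parameter $s$ accounts for this, as it does in estimation bounds that interpolate between operator orderings \cite{Yamagata}.

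The optimal protocol builds on teleportation \cite{BK,Hofer} and on squeezing-assisted feedforward \cite{Zhang}. A squeezed pulse, entangled with an idler, probes the cavity under a constant pump. Two commuting quadratures of the output, the idler and the signal are measured, and the oscillator is displaced by the result. What we add is a choice of temporal modes and sideband weights that cancels all noise entering through the waveguide and saturates Eq.~(\ref{lower}).

As an illustration, consider the cooling run of Ref.~\cite{Verhagen}, for which $(\Oc,\kappa,\gamma,\Om)/2\pi=(3.7,\,6.0,\,2.2,\,78)$~MHz. Ideal sideband cooling would give $\bar n\approx1.3$, and 1.7 was measured. Equation~(\ref{cool}) gives $\bar n_*\approx0.60$ if nearly all of $\kappa$ is intrinsic, and $\bar n_*\approx0.36$ if half of it is. The ground-state probabilities are 62\% and 74\%, against the reported 37\%. In both cases the correction in Eq.~(\ref{upper}) is below 0.3\%.

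These figures are limits and not forecasts. Approaching Eq.~(\ref{upper}) assumes lossless external optics, long pulses and unrestricted squeezing. Part of the gain needs only modest squeezing, however. For negligible intrinsic loss, 3~dB suffices to pass the limit $\pi\gamma/2\Oc$, and 8~dB gives $\bar n\approx\gamma/\Oc$ (see appendix). Technical imperfections cannot invalidate Eq.~(\ref{lower}). The bound does assume the linearized model with a pump-independent bath, and it does not cover heralded schemes. When $K\gtrsim\Om$, our two bounds separate and we do not determine the optimum.

In conclusion, the single ratio $\kappa_0\gamma/\Oc^2$ fixes how well a weakly damped, high-frequency oscillator can be cooled, written to and read out through a cavity, whatever optical resources are used.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}
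\renewcommand\thesection{A\arabic{section}}
\begin{center}{\Large\textbf{Appendix}}\end{center}

\section{Model}

We use the Langevin equations
\begin{align}
\dot a&=(i\Delta-\kappa/2)a-ig(t)(b+b^\dagger)+\sqrt{\kex}\,a_\mathrm{in}+\sqrt{\kappa_0}\,a_0,\label{La}\\
\dot b&=-(i\Om+\Gm/2)b-i[g(t)a^\dagger+g^*(t)a]+\sqrt{\Gm}\,b_\mathrm{th},\label{Lb}
\end{align}
with $a_\mathrm{out}=a_\mathrm{in}-\sqrt{\kex}\,a$. The white noise $a_0$ is in vacuum, and $b_\mathrm{th}$ is thermal with occupancy $\nm$. Control operations are added to these equations. Apart from classical forces, they do not act on $b$. The pump is off before $t=0$, and the protocol ends at $t=T$. We regard the initial thermal state as generated by the bath from $t=-\infty$.

The maximum in Eq.~(\ref{Estar}) exists and is a stationary point. Indeed, $\Phi$ is smooth on $(0,1)$, and $V_s$ vanishes like $\sqrt{s(1-s)}$ at the endpoints, so $\Phi$ rises from each of them with infinite slope. Equation~(\ref{V}) also gives, for every real $\ell$,
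\begin{equation}
\Gm(\nm+s)+\ell^2/\mu_s-(\Gm+2\ell)V_s=(\ell-\mu_sV_s)^2/\mu_s\ge0.
\label{var}
\end{equation}

\section{Limits for arbitrary protocols}

\subsection{An auxiliary problem}

Let $z$ have the density $(P/\pi)e^{-P|z|^2}$, and denote averages over $z$ by an overline. A quantum channel that does not depend on $z$ receives the multimode coherent state $|\psi_z\rangle=|ze+z^*e'\rangle$. It returns a mode $b$ that should be in the state $|z\rangle$. Here $e$ and $e'$ are arbitrary vectors of mode amplitudes. Write
\begin{equation}
A=\|e\|^2,\quad B=\|e'\|^2,\quad \eta=\langle e,e'\rangle,\quad J=P+\frac As+\frac B{1-s}.
\end{equation}
We show that, for every $0<s<1$,
\begin{equation}
E\ge\frac1J-s,\qquad
F\le\frac{1}{1-s+1/J}\left(1-\frac{|\eta|^2}{G^2}\right)^{-1/2},\qquad G=\frac{1-s}{s}A+s(1-s)P,
\label{aux}
\end{equation}
where the second inequality requires $|\eta|<G$. For $e'=0$ this is the amplification problem solved in Ref.~\cite{Chiribella}, and our fidelity argument is a variant of the duality method used there. Phase-conjugate inputs were studied in Ref.~\cite{Cerf}.

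\subsection{Bound on the noise}

Assume $E<\infty$. Represent the channel by an isometry $\mathsf U$ and put $\Psi=\mathsf U\psi_z$. Let $c_e^\dagger$ be the creation operator for the unnormalized mode $e$, with its mean in $\psi_z$ subtracted. For $\rho=|\psi_z\rangle\langle\psi_z|$ one has $\partial_z\rho=c_e^\dagger\rho+\rho\,c_{e'}$. The vectors $\xi=\mathsf Uc_e^\dagger\psi_z$ and $\xi'=\mathsf Uc_{e'}^\dagger\psi_z$ are orthogonal to $\Psi$ and have squared norms $A$ and $B$. Gaussian integration by parts gives
\begin{equation}
\overline{\langle b^\dagger\Psi|\xi\rangle+\langle\xi'|b\Psi\rangle}=P\,\overline{z^*\langle\Psi|b\Psi\rangle}.
\end{equation}
To justify this step, first replace $b$ by the bounded operator $b\Pi_n$, where $\Pi_n$ projects on at most $n$ quanta. Then let $n\to\infty$. Dominated convergence applies because $\|b\Psi\|$ and $\|b^\dagger\Psi\|$ are square integrable.

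Set $Z=b-z$. Using the orthogonality and $P\overline{|z|^2}=1$, we obtain
\begin{equation}
1=\overline{\langle Z^\dagger\Psi\,|\,\xi-sPz^*\Psi\rangle}+\overline{\langle\xi'-(1-s)Pz\Psi\,|\,Z\Psi\rangle}.
\end{equation}
Since $\overline{\|Z\Psi\|^2}=E$ and $\overline{\|Z^\dagger\Psi\|^2}=E+1$, two applications of the Cauchy--Schwarz inequality yield
\begin{equation}
1\le\sqrt{(E+1)(A+s^2P)}+\sqrt{E\,[B+(1-s)^2P]}\le\sqrt{(E+s)J}.
\end{equation}
This is the first inequality of Eq.~(\ref{aux}).

\subsection{Bound on the fidelity}

Put $q=A/s+sP$ and $r=(1-s)J$. Then
\begin{equation}
G=(1-s)q,\qquad q-A=G+s^2P,\qquad r-B=G+(1-s)^2P.
\end{equation}
Let $|\cdot)$ denote unnormalized coherent states, which are holomorphic in their amplitudes. Define an operator $L$ from two auxiliary modes to the input space by
\begin{equation}
L\,|\sqrt q\,x,\sqrt r\,y^*)=e^{\theta}\,|xe+y^*e'),\qquad
\theta=[G-s(1-s)P]\,xy^*-\tfrac12(\eta^*x^2+\eta\,y^{*2}).
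\end{equation}
The right-hand side is holomorphic in $(x,y^*)$. For normalized coherent states, $\|L|\sqrt q\,x,\sqrt r\,y^*\rangle\|^2=e^{-Q}$ with
\begin{equation}
Q=G|x-y|^2+\mathrm{Re}[\eta^*(x-y)^2]+P|sx+(1-s)y|^2.
\end{equation}
The change of variables to $x-y$ and $sx+(1-s)y$ has unit Jacobian. For $|\eta|<G$, the kernel therefore defines a Hilbert--Schmidt operator with
\begin{equation}
\mathrm{tr}\,L^\dagger L=qr\int\frac{d^2x\,d^2y}{\pi^2}\,e^{-Q}=\frac{qr}{P\sqrt{G^2-|\eta|^2}}.
\label{HS}
\end{equation}
On the diagonal $x=y=z$, the operator $L$ produces $e^{-P|z|^2/2}|\psi_z\rangle$, up to a phase.

Let $\Lambda_j$ be Kraus operators of the channel. Regard each $\Lambda_jL$ as a three-mode vector $v_j$, through its matrix elements in the Fock basis. Then
\begin{equation}
F=P\sum_j\int\frac{d^2z}{\pi}\left|\langle z|\Lambda_jL|\sqrt q\,z,\sqrt r\,z^*\rangle\right|^2=P\sum_j\langle v_j|R|v_j\rangle,\qquad
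R=\int\frac{d^2z}{\pi}\,|z,\sqrt q\,z^*,\sqrt r\,z\rangle\langle z,\sqrt q\,z^*,\sqrt r\,z|.
\end{equation}
Bound the projector on the second mode by the identity. A beam splitter maps the other two modes to $|\sqrt{1+r}\,z,0\rangle$, so $R\le1/(1+r)$. Trace preservation gives $\sum_j\|v_j\|^2=\mathrm{tr}\,L^\dagger L$. Hence
\begin{equation}
F\le\frac{qr}{(1+r)\sqrt{G^2-|\eta|^2}}.
\end{equation}
Because $qr/[(1+r)G]=1/(1-s+1/J)$, this is the second inequality of Eq.~(\ref{aux}).

\subsection{Reduction of the optomechanical problem}
\label{reduction}

Fix $s$, with $\lambda=\mu_sV_s$ and $K=\Gm+2\lambda$, and take $n_\alpha$ finite. For $t\le T$ define
\begin{equation}
f(t)=e^{(K/2-i\Om)(t-T)},\qquad\phi=\sqrt K f.
\end{equation}
The mode $\phi$ is normalized, and $\dot f+(i\Om+\Gm/2)f=(\Gm+\lambda)f$. The thermal state of the bath in this mode is a Gaussian mixture of coherent states $|\beta\rangle$ with variance $\nm$. It is independent of the other bath modes.

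For real constants $k_1$ and $k_2$, not both zero, introduce
\begin{equation}
P=\frac{k_1^2}{n_\alpha}+\frac{k_2^2}{\nm},\qquad z=\frac1P\left(\frac{k_1\alpha}{n_\alpha}+\frac{k_2\beta}{\nm}\right),\qquad\alpha=\alpha'+k_1z,\qquad\beta=\beta'+k_2z.
\end{equation}
Then $z$ has variance $1/P$. It is uncorrelated with $(\alpha',\beta')$ and hence independent of them. We condition on $(\alpha',\beta')$, which from now on only supply known displacements.

Next substitute $b=b'-\zeta zf(t)$, where $\zeta=1-\sqrt\tau k_1$. This time-dependent displacement leaves all control operations unchanged, however nonlinear they are. The pair $(a,b')$ again obeys Eqs.~(\ref{La}) and (\ref{Lb}), with shifted noise inputs. The dependence on $z$ now enters only through three coherent amplitudes:
\begin{equation}
\text{signal: }k_1z,\qquad
\text{bath: }(k_2+\zeta h)z\,\phi,\qquad
\text{loss channel: }\frac{i\zeta g(t)}{\sqrt{\kappa_0K}}\,(z\phi+z^*\phi^*),
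\label{amps}
\end{equation}
where $h=(\Gm+\lambda)/\sqrt{\Gm K}$. The last amplitude can be produced from the one with $g(t)$ replaced by $g$. It suffices to pass that field through an attenuator of amplitude transmission $g(t)/g$, with vacuum at the other port. This also works when $g(t)$ depends on earlier measurement results.

The whole protocol is thus a $z$-independent channel acting on a state $|ze+z^*e'\rangle$. Moreover,
\begin{equation}
b(T)-\sqrt\tau\alpha=[b'(T)-\sqrt\tau\alpha']-z,
\end{equation}
so $E$ and $F$ are those of the auxiliary problem. Its parameters are
\begin{equation}
B=\frac{\zeta^2g^2}{\kappa_0K},\qquad A=k_1^2+(k_2+\zeta h)^2+B,\qquad|\eta|=B\left|\int\phi^2dt\right|\le\frac{BK}{2\Om}.
\end{equation}
Choose $k_2=-\zeta h\nm/(\nm+s)$. Equation~(\ref{V}) reads $\Gm(\nm+s)=V_s(\Gm+\lambda)$, and therefore
\begin{equation}
J=\frac{k_1^2}{\sigma(s)}+\zeta^2\left[\frac{h^2}{\nm+s}+\frac{\mu_s}{K}\right]=\frac{k_1^2}{\sigma(s)}+\frac{\zeta^2}{V_s}.
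\end{equation}
The choice $k_1=\sqrt\tau\sigma(s)/[\tau\sigma(s)+V_s]$ gives $1/J=V_s+\tau\sigma(s)$. Since $A\ge B$, we also have $|\eta|/G\le\chi$. Equation~(\ref{aux}) now holds uniformly in $(\alpha',\beta')$, and averaging proves Eq.~(\ref{lower}). The case $n_\alpha=\infty$ follows by taking the limit at fixed $s$, because the worst case is no better than any average.

\section{Optimized protocol}

\subsection{Input-output identity}

Keep $g(t)=g$ on $[0,T]$. Let $v(t)$ and $w(t)$ be smooth functions that vanish at both ends. Put $c=ig(v-w)$, and solve
\begin{equation}
\dot u=(i\Om+\Gm/2)u+c,\qquad\dot{\tilde u}=(-i\Om+\Gm/2)\tilde u+c,\qquad u(T)=1,\quad\tilde u(T)=0.
\label{adj}
\end{equation}
By Eqs.~(\ref{La}) and (\ref{Lb}), the time derivative of $ub+\tilde ub^\dagger+va+wa^\dagger$ contains neither $b$ nor $b^\dagger$. The coefficients of $a$ and $a^\dagger$ in this derivative are
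\begin{equation}
y=\dot v+(i\Delta-\kappa/2)v-ig(u-\tilde u),\qquad\tilde y=\dot w-(i\Delta+\kappa/2)w-ig(u-\tilde u).
\end{equation}
We eliminate $a=(a_\mathrm{in}-a_\mathrm{out})/\sqrt{\kex}$ and integrate. The result is the exact identity $b(T)=\cN+\cI+\cO$, where
\begin{align}
\cN&=u(0)b(0)+\tilde u(0)b^\dagger(0)+\int_0^T\left[\sqrt{\Gm}(ub_\mathrm{th}+\tilde ub_\mathrm{th}^\dagger)+\sqrt{\kappa_0}(va_0+wa_0^\dagger)\right]dt,\\
\cI&=\frac1{\sqrt{\kex}}\int_0^T\left[(\kex v+y)a_\mathrm{in}+(\kex w+\tilde y)a_\mathrm{in}^\dagger\right]dt,\qquad
\cO=-\frac1{\sqrt{\kex}}\int_0^T\left[y\,a_\mathrm{out}+\tilde y\,a_\mathrm{out}^\dagger\right]dt.
\end{align}
Write $\com(X)=[X,X^\dagger]$, which is a real number for all of these operators. Since $b(T)$ commutes with the earlier output field,
\begin{equation}
1+\com(\cO)=\com(\cN)+\com(\cI).
\label{comm}
\end{equation}

\subsection{Probe state and measurement}

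Let $a_\mathrm{s}$ be the signal mode and $k$ a real gain. Let $\cD$ be a multiple of the annihilation or creation operator of an idler mode, chosen so that $\com(\cO)+k^2+\com(\cD)=0$. The Hermitian and anti-Hermitian parts of
\begin{equation}
\cM=\cO-ka_\mathrm{s}-\cD
\end{equation}
then commute. They can be measured by a Gaussian unitary followed by two homodyne detections.

We displace the oscillator by minus the outcome. This can be done by a classical force or by a coherent optical pulse. In the linearized model such a pulse can be arbitrarily short, because $\cos\Om t$ and $\sin\Om t$ are linearly independent on every interval. The final mechanical operator is
\begin{equation}
b(T)-\cM=ka_\mathrm{s}+\cN+\cR,\qquad\cR=\cI+\cD,\qquad\com(\cR)=1-k^2-\com(\cN),
\end{equation}
where we used Eq.~(\ref{comm}).

The operator $\cR$ involves only the probe and the idler, whose state we are free to choose. If $\com(\cR)>0$, take the Gaussian state annihilated by $\cR$. If $\com(\cR)<0$, take the one annihilated by $\cR^\dagger$. If $\com(\cR)=0$, squeeze the two commuting quadratures of $\cR$. In each case $\langle\cR^\dagger\cR\rangle$ equals or approaches $\max\{0,-\com(\cR)\}$. The attainable noise is thus
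\begin{equation}
E=\max_{s'\in\{0,1\}}\left[\langle\cN^\dagger\cN\rangle+s'\com(\cN)+(k-\sqrt\tau)^2n_\alpha+s'k^2-s'\right].
\label{Eprot}
\end{equation}
After the target displacement is removed and $\alpha$ is averaged over, the state is Gaussian with zero mean and occupancy $E$. Its vacuum probability is $[(1+E)^2-|\langle b^2\rangle|^2]^{-1/2}$, so $F\ge1/(1+E)$.

\subsection{Choice of the mode functions}

For fixed $T$, Eq.~(\ref{Eprot}) is continuous in $v$ and $w$ in the $L^2$ norm. For the infimum we may therefore drop the endpoint conditions on these functions. Let $s$ maximize $\Phi$, and choose
\begin{equation}
c=\lambda(u+\tilde u),\qquad v=\frac{(1-s)c}{ig},\qquad w=-\frac{sc}{ig},\qquad k=\frac{\sqrt\tau\,n_\alpha}{n_\alpha+s}.
\label{choice}
\end{equation}
For $n_\alpha=\infty$, we set $k=\sqrt\tau$ and omit the term $(k-\sqrt\tau)^2n_\alpha$.

Going backward from $T$, the quantity $|u|^2+|\tilde u|^2$ decays at least at the rate $\Gm$. The initial terms in $\cN$ therefore vanish as $T\to\infty$. In this limit let $U=\int|u|^2$, $\tilde U=\int|\tilde u|^2$, $X=\int\tilde u^*u$ and $S=\int|u+\tilde u|^2$. Integrating the equations for $|u|^2-|\tilde u|^2$, $|\tilde u|^2$ and $\tilde u^*u$ gives
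\begin{equation}
K(U-\tilde U)=1,\qquad K\tilde U=-2\lambda\,\mathrm{Re}X,\qquad(K+2i\Om)X=-\lambda(U+\tilde U).
\end{equation}
It follows that
\begin{equation}
\tilde U=\frac{2\lambda^2}{K(K^2-4\lambda^2+4\Om^2)}\le\frac{\lambda^2}{2K\Om^2},\qquad S=\frac1K-\frac{\Gm\tilde U}{\lambda}\le\frac1K.
\label{ints}
\end{equation}
The bath and loss terms in Eq.~(\ref{Eprot}) are
\begin{equation}
\langle\cN^\dagger\cN\rangle+s'\com(\cN)=\frac{\Gm(\nm+s')}K+\Gm(2\nm+1)\tilde U+\frac{\kappa_0\lambda^2S}{g^2}\left[s'(1-s')+(s-s')^2\right].
\end{equation}
Hence $E\le\max_{s'\in\{0,1\}}\Theta(s')+\Gm(2\nm+1)\tilde U$, where
\begin{equation}
\Theta(s')=\frac1K\left\{\Gm(\nm+s')+\frac{\kappa_0\lambda^2}{g^2}\left[s'(1-s')+(s-s')^2\right]\right\}+(k-\sqrt\tau)^2n_\alpha+s'k^2-s'.
\end{equation}

The function $\Theta$ is affine in $s'$. Equation~(\ref{var}) and the inequality $(k-\sqrt\tau)^2n_\alpha+s'k^2\ge\tau\sigma(s')$ show that $\Theta(s')\ge\Phi(s')$ on $(0,1)$, with equality at $s'=s$. Thus $\Theta$ is the tangent to $\Phi$ at its maximum, and $\Theta\equiv E_*$. In particular $E_*=\Theta(0)\ge\Gm\nm/K$. Together with Eq.~(\ref{ints}), this proves Eq.~(\ref{upper}).

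\section{Evaluation of the limits}

\subsection{Closed forms}

For $\tau=0$ and $n\ge0$, Eq.~(\ref{V}) shows that $V_s-s\le n$ is equivalent to $\mu_s(n+s)^2\ge\Gm(\nm-n)$. Furthermore,
\begin{equation}
(n+s)^2-4n(n+1)s(1-s)=[n-(2n+1)s]^2.
\end{equation}
The infimum of $\mu_s(n+s)^2$ over $s$ is therefore $n(n+1)\Oc^2/\kappa_0$. This proves Eq.~(\ref{cool}), with $s=\bar n_*/(2\bar n_*+1)$ and $\lambda=(2\bar n_*+1)\Oc^2/2\kappa_0$.

For $\Gm\to0$ at fixed $\gamma$, one has $V_s\to2\sqrt{\kappa_0\gamma s(1-s)}/\Oc$. Taking $n_\alpha=\infty$ and $s=(1-\cos\vartheta)/2$, and maximizing over $\vartheta$, gives
\begin{equation}
E_*=\frac{\tau-1}2+\sqrt{\frac{(\tau-1)^2}4+\frac{\kappa_0\gamma}{\Oc^2}},
\end{equation}
which is Eq.~(\ref{transfer}).

\subsection{Cooling with finite squeezing}

For this example only, we make the rotating wave approximation at $\Delta=-\Om$, as in the derivation of the limit $\pi\gamma/2\Oc$ \cite{Liu}. We also neglect $\kappa_0$ and take $\Gm\to0$ at fixed $\gamma$. In the rotating frame, $\tilde u=w=0$, $\dot u=igv$ and $y=-i(\ddot u-\kappa\dot u/2+g^2u)/g$.

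For $m>1$, set $\kappa=2mg$, and let $u$ solve
\begin{equation}
\ddot u-mg\dot u+m^2g^2u=0,\qquad u(T)=1,\quad\dot u(T)=0.
\end{equation}
As $T\to\infty$, one finds $\int u^2dt=1/mg$ and $y=i(m^2-1)gu$. Hence
\begin{equation}
\com(\cO)=\tfrac12(m-1/m)^2\equiv\sinh^2r,\qquad\com(\cI)=\cosh^2r.
\end{equation}
With $k=0$ and $\cD=\sinh r\,d^\dagger$, where $d$ is the idler, the state annihilated by $\cR$ is a two-mode squeezed vacuum with parameter $r$. Measuring $\cM$ requires only a balanced beam splitter and two homodyne detectors. The final occupancy is
\begin{equation}
\bar n=\frac{2\gamma}{m\Oc},\qquad m-\frac1m=\sqrt2\,\sinh r.
\end{equation}
For $e^{2r}=2$ (3~dB), $m=1.28>4/\pi$, so $\bar n<\pi\gamma/2\Oc$. The value $m=2$ corresponds to 8.0~dB.

\section{Transfer from the oscillator to light}

Now let the oscillator hold $|\alpha\rangle$ at $t=0$, and let the target be an optical mode in the state $|\sqrt\tau\alpha\rangle$, with $\tau>0$. Define $W_s=V_s+\Gm/\mu_s$. We show that Eq.~(\ref{lower}) remains valid with
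\begin{equation}
\Phi(s)=\tau\sigma(s+W_s)-s,
\label{read}
\end{equation}
and that the corresponding $E_*$ is attainable up to $O(\Om^{-2})$. The maximum is again interior. For $n_\alpha=\infty$ and $\Gm\to0$, it satisfies $E_*(E_*+1-\tau)=\tau^2\kappa_0\gamma/\Oc^2$.

\emph{Lower bound.} Repeat Sec.~\ref{reduction} with $f=e^{-(K/2+i\Om)t}$ on $t\ge0$, with $k_1=\tau^{-1/2}$, and with $b=b'+\zeta zf$ for a free real $\zeta$. The initial state of $b'$ takes the place of the signal and has amplitude $(\tau^{-1/2}-\zeta)z$. In Eq.~(\ref{amps}), $h$ becomes $\lambda/\sqrt{\Gm K}$ and the loss amplitude changes sign. Choosing $k_2$ as before gives
\begin{equation}
J=\frac1{\tau n_\alpha}+\frac{(\tau^{-1/2}-\zeta)^2}s+\frac{\zeta^2}{W_s}.
\end{equation}
The minimum over $\zeta$ is $1/[\tau\sigma(s+W_s)]$. The estimate $|\eta|/G\le\chi$ is unchanged, so Eq.~(\ref{aux}) proves the claim.

\emph{Protocol.} Solve the differential equations (\ref{adj}) forward from $u(0)=1$ and $\tilde u(0)=0$. Take $c=-\ell(u+\tilde u)$ with $\ell=\Gm+\lambda$, and take $v$ and $w$ in terms of $c$ as in Eq.~(\ref{choice}). For $\Om>\ell$, the solutions decay at the rate $K/2$. The two equations are jointly controllable, so an exponentially small change of $c$ makes $u(T)=\tilde u(T)=0$. The input-output identity becomes $-\cO=b(0)+\cN+\cI$, where $\cN$ now contains only the integral.

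Choose $\cD$ so that $\com(-k\cO+\cD)=1$. This operator defines the output mode, which a Gaussian unitary can extract. Preparing the probe as before, now for $\cR=k\cI+\cD$, gives
\begin{equation}
E=\max_{s'\in\{0,1\}}\left\{(k-\sqrt\tau)^2n_\alpha+k^2\left[s'+\langle\cN^\dagger\cN\rangle+s'\com(\cN)\right]-s'\right\}.
\end{equation}
The expressions for $\tilde U$ and $S$ in Eq.~(\ref{ints}) hold with $\lambda\to\ell$ and $\Gm\to-\Gm$, which leaves $K$ unchanged. Thus $\tilde U=O(\Om^{-2})$ and $S=1/K+O(\Om^{-2})$. The counterpart of Eq.~(\ref{var}) is
\begin{equation}
\Gm(\nm+s')+\ell^2/\mu_{s'}-(2\ell-\Gm)W_{s'}=(\ell-\mu_{s'}W_{s'})^2/\mu_{s'}\ge0,
\end{equation}
with equality at $s'=s$. For $k=\sqrt\tau\,n_\alpha/(n_\alpha+s+W_s)$, the leading part of the expression in braces is therefore the horizontal tangent to Eq.~(\ref{read}). Hence $E=E_*+O(\Om^{-2})$, and $F\ge1/(1+E)$ as before.

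\begin{thebibliography}{99}
\bibitem{Tracking} See also \emph{Ultimate limits for tracking stochastic signals with noisy quantum probes}, arXiv:2612.37266, with which we have not made a detailed comparison.
\end{thebibliography}

\end{document}
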